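\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\Vs}{\mathbf{V}_\sigma}
\newcommand{\Ws}{\mathbf{W}_\sigma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
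\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bfseries EXISTENCE AND UNIQUENESS FOR A NAVIER--STOKES--CAHN--HILLIARD SYSTEM WITH SURFACTANT AND TWO SINGULAR POTENTIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study an incompressible two-phase flow in which a surfactant $\rho$ interacts with the phase function $\phi$ through the energy density $\frac{\alpha}{2}|\Delta\phi|^2+\frac12(1-\theta\rho)|\nabla\phi|^2$. Di Primio, Grasselli and Wu analyzed this system for $\alpha>0$ and a regular potential for $\phi$. We take singular potentials, such as the Flory--Huggins one, for both unknowns, and we cover the whole range in which the energy is coercive: $\alpha>0$, or $\alpha=0$ and $\theta<1$. Global weak solutions exist in two and three dimensions. In two dimensions they are unique, satisfy the energy equality and regularize instantaneously. If $\alpha=0$, both concentrations belong to $L^4_tH^2_x\cap L^2_tW^{2,p}_x$ despite the quadratic gradient coupling, and in two dimensions they separate from the pure states. If $\alpha>0$, the chemical potential of $\phi$ contains a measure carried by the set $\{|\phi|=1\}$. This measure cannot be dispensed with: in a disc, there are smooth, strictly separated data for which no weak solution in the usual sense exists.
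\end{abstract}

\tableofcontents

\section{Introduction}

A surfactant added to two immiscible fluids collects at their interfaces and lowers the interfacial tension. In the diffuse-interface theory initiated by Laradji et al.\ \cite{Lar}, this mechanism is described by a gradient coupling between the phase function $\phi$ and the surfactant concentration $\rho$. Komura and Kodama \cite{KK} later added a regularizing term of second order in $\phi$. Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a smooth bounded domain and let $\uu$ be the fluid velocity. The total energy is $\EE_{\rm tot}(\uu,\phi,\rho)=\frac12\int_\Omega|\uu|^2\dx+\EE(\phi,\rho)$, where
\begin{equation}\label{energy}
\EE(\phi,\rho)=\int_\Omega\Big(\frac{\alpha}{2}|\Delta\phi|^2+\frac{a(\rho)}{2}|\nabla\phi|^2+S_\phi(\phi)+\frac{\beta}{2}|\nabla\rho|^2+S_\rho(\rho)\Big)\dx,\qquad a(\rho)=1-\theta\rho,
\end{equation}
with $\alpha\ge0$ and $\beta,\theta>0$. The potentials that keep $\phi$ and $\rho$ in their physical ranges are of Flory--Huggins type:
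\begin{equation}\label{FH}
\begin{aligned}
S_\phi(s)&=\tfrac{\theta_1}{2}\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\tfrac{\theta_2}{2}s^2, && s\in[-1,1],\\
S_\rho(s)&=\tfrac{\theta_3}{2}\big[s\ln s+(1-s)\ln(1-s)\big]+\tfrac{\theta_4}{2}s(1-s), && s\in[0,1],
\end{aligned}
\end{equation}
where $\theta_1,\theta_3>0$ and $\theta_2,\theta_4\in\mathbb{R}$. For matched densities and unit mobilities, the evolution in $\Omega\times(0,T)$ is governed by
\begin{equation}\label{sys}
\begin{cases}
\partial_t\uu+(\uu\cdot\nabla)\uu-\nabla\cdot(\nu(\phi,\rho)D\uu)+\nabla\pi=\mu\nabla\phi+\psi\nabla\rho,\qquad \nabla\cdot\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=\alpha\Delta^2\phi-\nabla\cdot(a(\rho)\nabla\phi)+S_\phi'(\phi),\\
\partial_t\rho+\uu\cdot\nabla\rho=\Delta\psi,\qquad \psi=-\beta\Delta\rho+S_\rho'(\rho)-\frac{\theta}{2}|\nabla\phi|^2.
\end{cases}
\end{equation}
Here $D\uu$ is the symmetric gradient, $\nu$ the viscosity, $\pi$ the pressure, and $\mu,\psi$ are the chemical potentials. We impose
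\begin{equation}\label{bc}
\begin{cases}
\uu=\mathbf{0},\quad \dn\phi=\alpha\,\dn\Delta\phi=\dn\mu=\dn\rho=\dn\psi=0&\text{on }\partial\Omega\times(0,T),\\
(\uu,\phi,\rho)|_{t=0}=(\uu_0,\phi_0,\rho_0)&\text{in }\Omega.
\end{cases}
\end{equation}

Di Primio, Grasselli and Wu \cite{DGW} proved the existence of global weak solutions to \eqref{sys}--\eqref{bc}, as well as their uniqueness and regularization when $d=2$. They require that $\alpha>0$ and that $S_\phi$ be a \emph{regular} potential, so that $\phi$ need not stay in $[-1,1]$. They leave open the following two problems (see \cite[Section 1 and Remark 3.3]{DGW}).
\begin{enumerate}[label=(P\arabic*)]
\item If $\alpha>0$ and $S_\phi$ is singular, does a weak solution in the usual sense exist, or at least a weaker one?
\item If $\alpha=0$, $\theta<1$ and $S_\phi$ is singular, do weak solutions exist, and are they unique and regular when $d=2$?
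\end{enumerate}

The later works \cite{OGW,GOW} treat surfactant systems with two singular potentials, but with a coupling that does not involve gradients. More is known for a single equation without flow. For sixth-order equations with singular potential, generalized solutions were constructed by Schimperna and Paw\l ow \cite{SP} and by Miranville \cite{Mir}. For fourth-order equations with gradient energy $a(\phi)|\nabla\phi|^2$, existence is due to \cite{SP}. Uniqueness and regularity in two dimensions, without convexity, were recently obtained by Conti, Gatti, Giorgini and Schimperna \cite{CGGS}. Their elliptic estimates rest on the substitution $\phi\mapsto\int_0^\phi\sqrt{a}$, which is unavailable when $a$ depends on a second unknown.

We solve both problems. Theorem \ref{T1} gives existence for $d=2,3$ and uniqueness for $d=2$ whenever the energy is coercive. Theorem \ref{T2} gives regularization and strict separation for $d=2$. Thus (P2) has a positive answer, with no smallness condition beyond $\theta<1$. As for (P1), the problem is globally solvable if $S_\phi'(\phi)$ is supplemented by a contact measure, while a weak solution in the usual sense may fail to exist (Theorem \ref{T3}).

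The proofs rest on three points. First, for $\alpha=0$ the equations for $\mu$ and $\psi$ form an elliptic system with critical quadratic growth. We localize De Giorgi's estimate at a scale dictated by a maximal function and combine it with a pointwise interpolation inequality in the spirit of Maz'ya and Shaposhnikova \cite{MS}. This yields $W^{2,p}$-bounds that are \emph{linear} in the chemical potentials. Second, we prove uniqueness in dual norms, following Giorgini, Miranville and Temam \cite{GMT}, but we first remove the difference of the capillary forces by a change of unknown. This replaces the $L^2$-estimate for $\phi$ in \cite{DGW}, which needs a regular potential. Third, the counterexample exploits the overshoot of the linear sixth-order flow, which a logarithm is too weak to stop. A related failure of usual solutions, caused by dynamic boundary conditions, was found by Miranville and Zelik \cite{MZ}.

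\medskip
\textbf{Plan of the paper.} Section \ref{sec2} contains the functional setting and the main results. Theorem \ref{T1} is proved in Section \ref{sec3}. The proofs of Theorems \ref{T2} and \ref{T3} are given in Section \ref{sec4}.

\section{Preliminaries and Main Results}\label{sec2}

\subsection{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, $\langle\cdot,\cdot\rangle$ for duality pairings, and $\overline f$ for the mean of $f$. We set $H^2_N=\{v\in H^2(\Omega):\dn v=0\}$. Let $A_N$ be the Neumann realization of $-\Delta$, and $\NN$ its inverse on elements of $(H^1)^*$ with zero mean. For these we put $\|f\|_*=\|\nabla\NN f\|$. Functions with zero mean satisfy
\begin{equation}\label{interp}
\|f\|^2\le\|f\|_*\|\nabla f\|,\qquad \|\nabla f\|\le\|f\|_*^{1/3}\|\Delta f\|^{2/3},
\end{equation}
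for $f\in H^1$ and $f\in H^2_N$, respectively. If $d=2$, we also use
\begin{equation}\label{lady}
\|f\|_4\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2},\qquad \|f\|_r\le C\sqrt r\,\|f\|_{H^1}\quad(2\le r<\infty).
\end{equation}

For $w\in H^1$, the statement $\Delta w\in L^q$ always includes the Neumann condition: it means that $(\nabla w,\nabla\zeta)=-\int_\Omega\zeta\Delta w\dx$ for all $\zeta\in C^\infty(\overline\Omega)$. If $1<q<\infty$, it implies $\|w\|_{W^{2,q}}\le C(\|\Delta w\|_q+\|w\|_q)$. The Neumann heat semigroup $e^{t\Delta}$ has a symmetric nonnegative kernel $\mathsf{k}_t$ of unit mass, and (see \cite{EI})
\begin{equation}\label{heat}
|\nabla_x\mathsf{k}_t(x,y)|\le Ct^{-(d+1)/2}e^{-c|x-y|^2/t},\qquad x,y\in\Omega,\quad 0<t\le1.
\end{equation}
The maximal operator $\MM f(x)=\sup_{r>0}r^{-d}\int_{\Omega\cap B_r(x)}|f|\,\mathrm{d}y$ is bounded on $L^q(\Omega)$ for $q>1$, and maps $L^1(\Omega)$ into $L^q(\Omega)$ for $0<q<1$.

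The next lemma is the De Giorgi--Nash--Moser estimate \cite[Theorem 8.22]{GT}. Its boundary version follows by flattening and even reflection.

\begin{lemma}\label{DG}
Let $s=7/4$, $f\in L^s(\Omega)$, and let $b$ be measurable with $0<b_*\le b\le1$. Suppose that $w\in H^1$, $|w|\le1$, and $(b\nabla w,\nabla\zeta)=\int_\Omega f\zeta\dx$ for all $\zeta\in H^1\cap L^\infty$. There are $\gamma\in(0,1)$ and $C>0$, depending only on $\Omega$ and $b_*$, such that
\[
\operatorname*{osc}_{\Omega\cap B_\ell(x)}w\le C(\ell/r)^\gamma\big(1+r^{2-d/s}\|f\|_{L^s(\Omega\cap B_r(x))}\big),\qquad x\in\Omega,\quad 0<\ell\le r\le1.
\]
\end{lemma}

Let $\Hs$ and $\Vs$ be the closures of the solenoidal test fields in $L^2$ and $H^1$, and let $\Ws=H^2\cap\Vs$. We denote by $\mathbf{P}$ the Leray projection and by $\bA$ the Stokes operator, and we put $\|\vv\|_{\Vs^*}=\|\nabla\bA^{-1}\vv\|$. For $\vv\in\Hs$ and $\ww=\bA^{-1}\vv$, one has $-\Delta\ww+\nabla q=\vv$ with
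\begin{equation}\label{stokes}
\|\ww\|_{H^2}+\|q\|_{H^1}\le C\|\vv\|,\qquad \|q\|\le C\|\vv\|^{1/2}\|\nabla\ww\|^{1/2},
\end{equation}
see \cite[Appendix B]{GMT}. The following consequence also comes from \cite{GMT}.

\begin{lemma}\label{visc}
Let $d=2$, $b\in W^{1,4}(\Omega)$, $\uu\in\Vs$, $\vv\in\Hs$ and $\ww=\bA^{-1}\vv$. Then
\[
\big|(bD\uu,D\ww)-\tfrac12(b\uu,\vv)\big|\le C\|\nabla b\|_4\|\uu\|\,\|\nabla\ww\|^{1/4}\|\vv\|^{3/4}.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $(bD\uu,D\ww)=\frac12(b\uu,\vv)+\frac12(\uu\cdot\nabla b,q)-(\uu,D\ww\nabla b)$. By \eqref{lady} and \eqref{stokes}, $\|q\|_4+\|\nabla\ww\|_4\le C\|\nabla\ww\|^{1/4}\|\vv\|^{3/4}$.
\end{proof}

Throughout, $p$ is any exponent with $2<p<\infty$ if $d=2$ and $2<p\le6$ if $d=3$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Main results}

Set $I_\phi=[-1,1]$ and $I_\rho=[0,1]$. We make the following assumptions.
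\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\nu\in C^2(\mathbb{R}^2)$ and $0<\nu_*\le\nu\le\nu^*$.
\item Each of the two potentials splits on its interval $I$ as $S=\hS+R$. Here $R\in C^2(I)$, and $\hS\in C(I)\cap C^2(\operatorname{int}I)$ is convex. The derivative $\hS'$ tends to $-\infty$ at the left endpoint and to $+\infty$ at the right one, and $\hS''$ tends to $+\infty$ monotonically near each endpoint.
\item $\beta,\theta>0$, and either $\alpha>0$, or $\alpha=0$ and $\theta<1$.
\end{enumerate}
The potentials \eqref{FH} satisfy \textbf{(H2)}. Without loss of generality, $\hS$ and $\hS'$ vanish at the midpoint of $I$, and $R$ is extended to a function in $C^2_c(\mathbb{R})$.

Let $X=H^2_N$ if $\alpha>0$ and $X=H^1$ if $\alpha=0$, and define
\[
\KK_\phi=\{v\in X:|v|\le1\},\qquad \KK_\rho=\{v\in H^1:0\le v\le1\}.
\]
Initial data are \emph{admissible} if $(\uu_0,\phi_0,\rho_0)\in\Hs\times\KK_\phi\times\KK_\rho$, $\overline{\phi_0}\in(-1,1)$ and $\overline{\rho_0}\in(0,1)$. As in \cite{Mir,SP}, we express the singular terms through variational inequalities.

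\begin{definition}\label{def}
A quintuplet $(\uu,\phi,\rho,\mu,\psi)$ is a weak solution to \eqref{sys}--\eqref{bc} on $[0,T]$ if it attains the initial data and the following properties hold.
\begin{enumerate}[label=(\roman*)]
\item $\uu\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs)\cap W^{1,4/d}(0,T;\Vs^*)$, $\phi\in L^\infty(0,T;X)$, $\rho\in L^\infty(0,T;H^1)$, $\partial_t\phi,\partial_t\rho\in L^2(0,T;(H^1)^*)$, and $\mu,\psi\in L^2(0,T;H^1)$.
\item For a.a.\ $t$ and all $\vv\in\Vs$, $\zeta\in H^1$,
\begin{align}
&\langle\partial_t\uu,\vv\rangle+((\uu\cdot\nabla)\uu,\vv)+(\nu(\phi,\rho)D\uu,D\vv)=-(\phi\nabla\mu+\rho\nabla\psi,\vv),\label{wNS}\\
&\langle\partial_t\phi,\zeta\rangle=(\phi\uu-\nabla\mu,\nabla\zeta),\qquad \langle\partial_t\rho,\zeta\rangle=(\rho\uu-\nabla\psi,\nabla\zeta).\label{wCH}
\end{align}
\item For a.a.\ $t$ we have $\phi\in\KK_\phi$, $\rho\in\KK_\rho$ and, for all $v\in\KK_\phi$, $w\in\KK_\rho$,
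\begin{align}
&\alpha(\Delta\phi,\Delta(v-\phi))+(a(\rho)\nabla\phi,\nabla(v-\phi))+\int_\Omega\big(\hS_\phi(v)-\hS_\phi(\phi)\big)\dx\ge(\mu-R_\phi'(\phi),v-\phi),\label{VI1}\\
&\beta(\nabla\rho,\nabla(w-\rho))+\int_\Omega\big(\hS_\rho(w)-\hS_\rho(\rho)\big)\dx\ge\int_\Omega\Big(\psi-R_\rho'(\rho)+\frac\theta2|\nabla\phi|^2\Big)(w-\rho)\dx.\label{VI2}
\end{align}
\end{enumerate}
It is a weak solution \emph{in the usual sense} if, in addition, $\phi$ and $\rho$ satisfy the equations for $\mu$ and $\psi$ in \eqref{sys} almost everywhere, together with their boundary conditions.
\end{definition}

By convexity, the equations for $\mu$ and $\psi$ imply \eqref{VI1}--\eqref{VI2}. Hence Definition \ref{def} includes the notion of solution asked for in \cite{DGW}. Note also that $\overline\phi$ and $\overline\rho$ are conserved, and that $(\phi,\rho)$ is weakly continuous in time with values in $X\times H^1$.

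\begin{theorem}[Global weak solutions]\label{T1}
Let \textbf{(H1)}--\textbf{(H3)} hold and let the initial data be admissible.
\begin{enumerate}[label=\rm(\alph*)]
\item There is a weak solution on $[0,+\infty)$ such that, for every $t\ge0$,
\begin{equation}\label{EI}
\EE_{\rm tot}(\uu(t),\phi(t),\rho(t))+\int_0^t\big(\|\sqrt{\nu(\phi,\rho)}D\uu\|^2+\|\nabla\mu\|^2+\|\nabla\psi\|^2\big)\,\mathrm{d}\tau\le\EE_{\rm tot}(\uu_0,\phi_0,\rho_0).
\end{equation}
\item Every weak solution on $[0,T]$ satisfies $|\phi|<1$, $0<\rho<1$ and the equation for $\psi$ almost everywhere. Moreover,
\[
\phi,\rho\in L^4(0,T;H^2_N)\cap L^2(0,T;W^{2,p}),\qquad S_\rho'(\rho)\in L^2(0,T;L^p).
\]
If $\alpha=0$, it is a weak solution in the usual sense, and $S_\phi'(\phi)\in L^2(0,T;L^p)$.

If $\alpha>0$, then $\phi\in L^4(0,T;H^3)$ and $S_\phi'(\phi)\in L^2(0,T;L^1)$. For a.a.\ $t$ there is a unique signed Radon measure $\xi(t)$ on $\overline\Omega$ such that
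\begin{equation}\label{meas}
\alpha(\Delta\phi,\Delta\zeta)+(a(\rho)\nabla\phi,\nabla\zeta)+\int_\Omega S_\phi'(\phi)\zeta\dx+\int_{\overline\Omega}\zeta\,\mathrm{d}\xi=(\mu,\zeta),\qquad\forall\,\zeta\in H^2_N.
\end{equation}
Its positive and negative parts are concentrated on $\{\phi(t)=1\}$ and $\{\phi(t)=-1\}$, respectively.
\item If $d=2$, the weak solution is unique and \eqref{EI} is an equality.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption \textbf{(H3)} describes exactly the parameters for which $\EE$ controls the norm of $X\times H^1$. Indeed, let $\alpha=0$ and $\theta\ge1$. Take $\rho=1$ on a ball, and let $\phi$ oscillate rapidly inside that ball. Then $\|\nabla\phi\|\to\infty$, while $\EE$ stays bounded if $\theta=1$ and tends to $-\infty$ if $\theta>1$. In the latter case the linearization at a constant state with $\theta\rho>1$ is backward parabolic. We do not decide whether the degenerate case $\alpha=0$, $\theta=1$ is globally solvable. We do not address uniqueness for $d=3$ either, since it contains the same question for the Navier--Stokes equations.
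\end{remark}

For the separation property we need a growth condition, a variant of one introduced by Gal and Poiatti \cite{GP}.
\begin{enumerate}[label=\textbf{(H\arabic*)},start=4]
\item For both potentials, $|\hS'(s)|\,|\ln\operatorname{dist}(s,\partial I)|^{-1/2}\to+\infty$ as $s\to\partial I$.
\end{enumerate}
It holds for \eqref{FH} and is weaker than the condition $\hS''\le Ce^{C|\hS'|}$ of \cite{DGW}.

\begin{theorem}[Regularity in dimension two]\label{T2}
Let $d=2$, let \textbf{(H1)}--\textbf{(H3)} hold, and let $\delta\in(0,1]$. The global weak solution with admissible data satisfies, for a.a.\ $t\ge\delta$,
\begin{align*}
&\|\uu(t)\|_{\Vs}+\|\mu(t)\|_{H^1}+\|\psi(t)\|_{H^1}+\|\phi(t)\|_{W^{2,p}}+\|\rho(t)\|_{W^{2,p}}\le C,\\
&\int_t^{t+1}\big(\|\uu\|_{H^2}^2+\|\partial_t\uu\|^2+\|\partial_t\phi\|_{H^1}^2+\|\partial_t\rho\|_{H^1}^2+\|\mu\|_{H^3}^2+\|\psi\|_{H^3}^2\big)\,\mathrm{d}\tau\le C,
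\end{align*}
and also $\|\phi(t)\|_{H^3}\le C$ if $\alpha>0$. If \textbf{(H4)} holds, there is $\eta>0$ such that, on $\overline\Omega\times[\delta,+\infty)$,
\[
\eta\le\rho\le1-\eta\qquad\text{and, if }\alpha=0,\qquad|\phi|\le1-\eta.
\]
The constants $C$ and $\eta$ depend on the initial data only through $\overline{\phi_0}$, $\overline{\rho_0}$ and a bound for the initial energy.
\end{theorem}

The last result shows that the distinction between $\alpha=0$ and $\alpha>0$ in these theorems is genuine.

\begin{theorem}[Nonexistence of usual weak solutions]\label{T3}
Let $\Omega$ be the unit disc of $\mathbb{R}^2$, let $\alpha,\beta,\theta>0$ be arbitrary, and let \textbf{(H1)} and \eqref{FH} hold. For every $T>0$ there is $\phi_0\in C^\infty(\overline\Omega)$, with $\dn\phi_0=\dn\Delta\phi_0=0$ and $\max_{\overline\Omega}|\phi_0|<1$, that has the following property. The weak solution with data $(\mathbf{0},\phi_0,\frac12)$ has $\xi(t)\ne0$ on a subset of $(0,T)$ of positive measure. In particular, these data admit no weak solution in the usual sense on $[0,T]$.
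\end{theorem}

\section{Proof of Theorem \ref{T1}}\label{sec3}

\subsection{Elliptic estimates}

We first analyze \eqref{VI1}--\eqref{VI2} at a fixed time. The following lemma is a version, for $L^1$ data, of well-known estimates for singular potentials (cf.\ \cite{Ab,GMT}).

\begin{lemma}\label{L1}
Let $\hS$ and $I$ be as in \textbf{(H2)}, let $b\in L^\infty$ with $b\ge b_*>0$, and let $g\in L^1$. Suppose that $w\in H^1$ has values in $I$ and
\[
(b\nabla w,\nabla(v-w))+\int_\Omega\big(\hS(v)-\hS(w)\big)\dx\ge\int_\Omega g(v-w)\dx
\]
for all $v\in H^1$ with values in $I$. Then $w\in\operatorname{int}I$ a.e., and $\|\hS'(w)\|_q\le\|g\|_q$ for $1\le q<\infty$. The function $f=g-\hS'(w)$ satisfies
\begin{equation}\label{eqf}
(b\nabla w,\nabla\zeta)=\int_\Omega f\zeta\dx,\qquad\forall\,\zeta\in H^1\cap L^\infty.
\end{equation}
If $g=g_1+g_2$ with $g_1\in H^1$ and $g_2\in L^2$, then
\begin{equation}\label{fL2}
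\|f\|^2\le2(b\nabla w,\nabla g_1)+\|g_2\|^2.
\end{equation}
\end{lemma}
\begin{proof}
We give $\hS'$ its infinite limit values on $\partial I$. For $j\ge1$ and $\lambda\ge0$ set
\[
\eta_{j,\lambda}=\operatorname{sgn}(\hS')\min\{1,j(|\hS'|-\lambda)_+\}.
\]
This function is Lipschitz, nondecreasing, and zero at the midpoint of $I$. For small $\tau>0$, the function $v=w-\tau\eta_{j,\lambda}(w)$ lies between that midpoint and $w$, so $\hS(v)\le\hS(w)$. We divide the inequality by $\tau$ and apply Fatou's lemma to obtain
\begin{equation}\label{eta}
\int_\Omega b\,\eta_{j,\lambda}'(w)|\nabla w|^2\dx+\int_\Omega\hS'(w)\eta_{j,\lambda}(w)\dx\le\int_\Omega g\,\eta_{j,\lambda}(w)\dx.
\end{equation}
As $j\to\infty$, we find that the integral of $|\hS'(w)|$ over $\{|\hS'(w)|>\lambda\}$ is at most that of $|g|$. Hence
\[
\int_\Omega(|\hS'(w)|-\lambda)_+\dx\le\int_\Omega(|g|-\lambda)_+\dx.
\]
The choice $\lambda=0$ gives the $L^1$-bound, and thus $w\in\operatorname{int}I$ a.e. Integration against $\lambda^{q-2}\mathrm{d}\lambda$ gives the bound for $q>1$.

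The function $\chi_\lambda=1-|\eta_{1,\lambda}|$ has compact support in $\operatorname{int}I$. We may therefore take $v=w\pm\tau\zeta\chi_\lambda(w)$ and let $\tau\to0$. This proves \eqref{eqf} with $\zeta\chi_\lambda(w)$ in place of $\zeta$. As $\lambda\to\infty$, we have $\chi_\lambda(w)\to1$ a.e., and \eqref{eta} gives $\int_\Omega b|\chi_\lambda'(w)||\nabla w|^2\dx\to0$. So \eqref{eqf} follows.

If $g\in L^2$, then \eqref{eqf} extends to all $\zeta\in H^1$. Testing with truncations of $\hS'(w)$ shows that $(f,\hS'(w))\ge0$. Thus $\|f\|^2\le(f,g)\le(b\nabla w,\nabla g_1)+\|f\|\|g_2\|$, which yields \eqref{fL2}.
\end{proof}

The next lemma is the key to the case $\alpha=0$. Its point is that the exponent $1-\kappa$ in \eqref{pw2} is smaller than one, although $b$ is merely measurable.

\begin{lemma}\label{L2}
Let $w\in H^1$, $|w|\le1$ and $\Delta w\in L^1$. Then
\begin{equation}\label{pw1}
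|\nabla w|^2\le C\big(1+\MM(\Delta w)\big)\quad\text{a.e. in }\Omega.
\end{equation}
Suppose in addition that $w$, $b$ and $f$ are as in Lemma \ref{DG}, and set $F=1+(\MM|f|^s)^{1/s}$, $s=7/4$. Then, with $\kappa=\gamma/(2-\gamma)\in(0,1)$,
\begin{equation}\label{pw2}
|\nabla w|^2\le CF^\kappa\big(F+\MM(\Delta w)\big)^{1-\kappa}\quad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}
\begin{proof}
For $0<\ell\le1$ we have $w=e^{\ell^2\Delta}w-\int_0^{\ell^2}e^{t\Delta}\Delta w\,\mathrm{d}t$. Since $\int_\Omega\nabla_x\mathsf{k}_t(x,y)\,\mathrm{d}y=0$, the bound \eqref{heat} gives
\begin{equation}\label{pw0}
|\nabla w(x)|\le C\ell\,\MM(\Delta w)(x)+C\ell^{-d-1}\int_\Omega e^{-c|x-y|^2/\ell^2}|w(y)-w(x)|\,\mathrm{d}y.
\end{equation}
This holds for a.a.\ $x$ and all rational $\ell$, hence for all $\ell\in(0,1]$ by continuity. The last term is at most $C/\ell$. Choosing $\ell=(1+\MM(\Delta w)(x))^{-1/2}$ proves \eqref{pw1}.

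Next, apply Lemma \ref{DG} with $r=F(x)^{-1/2}\le1$. This radius satisfies $r^{2-d/s}\|f\|_{L^s(\Omega\cap B_r(x))}\le r^2F(x)=1$. Consequently,
\[
|w(y)-w(x)|\le CF(x)^{\gamma/2}|y-x|^\gamma
\]
for $|y-x|\le r$. The same bound holds for $|y-x|>r$ because $|w|\le1$. Writing $Q=F+\MM(\Delta w)$, we deduce from \eqref{pw0} that $|\nabla w|\le C(\ell Q+\ell^{\gamma-1}F^{\gamma/2})$. The choice $\ell^{2-\gamma}=F^{\gamma/2}/Q\le1$ gives \eqref{pw2}.
\end{proof}

Assertion (b) of Theorem \ref{T1} is a direct consequence of the following proposition.

\begin{proposition}\label{static}
Let $(\phi,\rho)\in\KK_\phi\times\KK_\rho$ and $\mu,\psi\in H^1$ satisfy \eqref{VI1}--\eqref{VI2}. Assume that $\overline\phi\in(-1,1)$, $\overline\rho\in(0,1)$ and $\|\phi\|_X+\|\rho\|_{H^1}\le K$. Set $B=1+\|\nabla\mu\|+\|\nabla\psi\|$. Then $\phi,\rho\in H^2_N$, the relations $|\phi|<1$, $0<\rho<1$ and the equation for $\psi$ hold a.e., and
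\begin{equation}\label{stat}
\|\mu\|_{H^1}+\|\psi\|_{H^1}+\|\phi\|_{H^2}^2+\|\rho\|_{H^2}^2+\|\phi\|_{W^{2,p}}+\|\rho\|_{W^{2,p}}+\|S_\rho'(\rho)\|_p\le CB.
\end{equation}
If $\alpha=0$, the equation for $\mu$ holds a.e.\ and $\|S_\phi'(\phi)\|_p\le CB$. If $\alpha>0$, then \eqref{meas} holds with a measure $\xi$ as in Theorem \ref{T1}, and $\|\phi\|_{H^3}^2+\|S_\phi'(\phi)\|_1\le CB$. The constant $C$ depends on the functions only through $K$, $\overline\phi$ and $\overline\rho$.
\end{proposition}
\begin{proof}
Put $g=\mu-R_\phi'(\phi)$, $h=\psi-R_\rho'(\rho)$ and $\Gamma=|\nabla\phi|^2$.

\textbf{Step 1: the means and the equation for $\rho$.} The constants $v=\pm1$ in \eqref{VI1} give $(\mu,\pm1-\phi)\le C$. Therefore $\overline\mu(\pm1-\overline\phi)\le C(1+\|\nabla\mu\|)$. Arguing in the same way with $w=0,1$ in \eqref{VI2}, we get
\begin{equation}\label{means}
\|\mu\|_{H^1}+\|\psi\|_{H^1}\le CB.
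\end{equation}
Lemma \ref{L1} applies to $\rho$ with right-hand side $h+\frac\theta2\Gamma\in L^1$. It yields the equation for $\psi$ and the bounds
\begin{equation}\label{rho}
\|\Delta\rho\|_q+\|\hS_\rho'(\rho)\|_q\le C(B+\|\Gamma\|_q)\quad(1\le q\le p),\qquad \|\Delta\rho\|\le C(B^{1/2}+\|\Gamma\|),
\end{equation}
whenever the right-hand sides are finite.

\textbf{Step 2: regularity for $\alpha=0$.} Now $1-\theta\le a(\rho)\le1$, so Lemma \ref{L1} also applies to $\phi$. The function $f=g-\hS_\phi'(\phi)$ satisfies
\begin{equation}\label{f}
\|f\|_p+\|\hS_\phi'(\phi)\|_p\le CB,\qquad\|f\|\le CB^{1/2}.
\end{equation}
Replacing $\zeta$ by $\zeta/a(\rho)$ in \eqref{eqf}, we find
\begin{equation}\label{lap}
-\Delta\phi=\frac{f-\theta\nabla\rho\cdot\nabla\phi}{a(\rho)}\in L^1(\Omega).
\end{equation}
Thus \eqref{pw1} holds for $\rho$ and \eqref{pw2} holds for $\phi$. Moreover, $\|F\|_q\le C(1+\|f\|_q)$ for $q\ge2>s$. In particular, $F\in L^6$.

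Suppose that $\Gamma\in L^q$ for some $q\in[1,6)$. Then $\Delta\rho\in L^q$ by \eqref{rho}. Next, $|\nabla\rho|^2\in L^q$: this follows from \eqref{pw1} if $q>1$, and from $\rho\in H^1$ if $q=1$. By \eqref{lap}, $\Delta\phi\in L^q$, so $\MM(\Delta\phi)$ lies in every Lebesgue space of exponent less than $q$. Hence \eqref{pw2} and H\"older's inequality show that
\[
\Gamma\in L^{\tilde q}\quad\text{whenever}\quad\frac1{\tilde q}>\frac\kappa6+\frac{1-\kappa}{q}.
\]
Starting from $q=1$ and iterating, we obtain $\Gamma,\Delta\phi\in L^q$ for all $q<6$. Taking $q>3$ gives $\nabla\phi\in L^\infty$. Then \eqref{rho} and \eqref{lap} yield $\rho,\phi\in W^{2,p}$.

\textbf{Step 3: estimates for $\alpha=0$.} Let $q\in\{2,p\}$, and set $B_2=B^{1/2}$, $B_p=B$. By \eqref{pw1} and \eqref{rho}--\eqref{lap},
\[
\|\Delta\rho\|_q+\||\nabla\rho|^2\|_q+\|\Delta\phi\|_q\le C(B_q+\|\Gamma\|_q).
\]
Inserting this into \eqref{pw2} gives $\|\Gamma\|_q\le CB_q^\kappa(B_q+\|\Gamma\|_q)^{1-\kappa}$. Since $\|\Gamma\|_q$ is finite and $\kappa>0$, we conclude that $\|\Gamma\|_q\le CB_q$. This proves all the claims for $\alpha=0$.

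\textbf{Step 4: estimates for $\alpha>0$.} Here $\|\Gamma\|\le C$, so \eqref{rho} gives $\|\rho\|_{H^2}^2\le CB$. It follows that $\|\nabla\cdot(a(\rho)\nabla\phi)\|\le CB^{1/2}$. The $H^3$-bound is obtained by testing with $-\Delta\phi$, as in \cite{SP}. To justify this, take $v=e^{\tau\Delta}\phi\in\KK_\phi$ in \eqref{VI1}. By Jensen's inequality, $\int_\Omega\hS_\phi(v)\dx\le\int_\Omega\hS_\phi(\phi)\dx$. Hence
\[
\alpha(\Delta\phi,\Delta(\phi-v))\le\big(g+\nabla\cdot(a(\rho)\nabla\phi),\phi-v\big).
\]
We divide by $\tau$ and let $\tau\to0$, expanding the left-hand side in eigenfunctions. This gives
\[
\alpha\|\nabla\Delta\phi\|^2\le\|\nabla g\|\|\nabla\phi\|+\|\nabla\cdot(a(\rho)\nabla\phi)\|\|\Delta\phi\|\le CB.
\]
Therefore $\|\Gamma\|_\infty\le C\|\phi\|_{H^3}^2\le CB$, and \eqref{stat} follows from \eqref{rho} and $H^3\hookrightarrow W^{2,p}$.

\textbf{Step 5: the contact measure.} This step is a special case of a description of subdifferentials due to Brezis (see \cite[Section 2.1]{SP}). For $\zeta\in H^2_N$ let $L(\zeta)=(g,\zeta)-\alpha(\Delta\phi,\Delta\zeta)-(a(\rho)\nabla\phi,\nabla\zeta)$. In \eqref{VI1}, replace $v$ by $\phi+\tau(v-\phi)$, divide by $\tau$, and let $\tau\downarrow0$. Monotone convergence gives
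\[
L(v-\phi)\le\int_\Omega\hS_\phi'(\phi)(v-\phi)\dx,\qquad\forall\,v\in\KK_\phi.
\]
For $v=0$ this reads $\int_\Omega\hS_\phi'(\phi)\phi\dx\le L(\phi)\le CB$. Hence $|\phi|<1$ a.e.\ and $\|\hS_\phi'(\phi)\|_1\le CB$. The functional $\xi(\zeta)=L(\zeta)-\int_\Omega\hS_\phi'(\phi)\zeta\dx$ satisfies $\xi(v)\le\xi(\phi)$ for all $v\in\KK_\phi$. Since $H^2_N$ is dense in $C(\overline\Omega)$, it extends uniquely to a measure, whose total variation equals $\int\phi\,\mathrm{d}\xi$. As $|\phi|\le1$, this forces $\xi^\pm$ to be concentrated on $\{\phi=\pm1\}$.
\end{proof}

\subsection{A regularized problem}

Our approximate solutions are supplied by the following part of \cite[Theorem 2.1]{DGW}.

\begin{proposition}\label{known}
Let $\alpha,\beta,\theta>0$, let \textbf{(H1)} hold, and let $S_\rho$ satisfy \textbf{(H2)}. Replace $S_\phi$ by a function $S\in C^2(\mathbb{R})$ such that, for some positive constants and every $\varepsilon>0$,
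\[
S''\ge-c_0,\qquad sS'(s)\ge c_1S(s)-c_2,\qquad S(s)\ge c_3s^4-c_4,\qquad|S'|\le\varepsilon S+c_\varepsilon.
\]
Let $T>0$, $\uu_0\in\Hs$, $\phi_0\in H^2_N$, and $\rho_0\in\KK_\rho$ with $\overline{\rho_0}\in(0,1)$. Then \eqref{sys}--\eqref{bc} has a solution on $[0,T]$ satisfying \eqref{EI} and {\rm(i)}--{\rm(ii)} of Definition \ref{def}. Moreover, $\phi\in L^2(0,T;H^4)$, $\rho\in L^2(0,T;H^2)$, $0<\rho<1$ a.e., and the equations for $\mu$ and $\psi$ hold a.e.\ together with the boundary conditions for $\phi$ and $\rho$.
\end{proposition}

Let $\sigma_n=\min\{\hS_\phi'',n\}$ on $(-1,1)$ and $\sigma_n=n$ elsewhere, and define
\[
\hS_n(s)=\int_0^s(s-r)\sigma_n(r)\,\mathrm{d}r+(|s|-1)_+^4.
\]
These functions are convex, nonnegative and of class $C^2$. They increase to $\hS_\phi$ on $[-1,1]$ and to $+\infty$ outside. The potentials $S_n=\hS_n+R_\phi$ satisfy the hypotheses of Proposition \ref{known}, with $c_3,c_4$ independent of $n$.

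If $\alpha>0$, set $\alpha_n=\alpha$ and $\phi_{0,n}=\phi_0$. If $\alpha=0$, set $\alpha_n=1/n$ and $\phi_{0,n}=e^{n^{-1/2}\Delta}\phi_0$. In the latter case $\phi_{0,n}\to\phi_0$ in $H^1$ and $\alpha_n\|\Delta\phi_{0,n}\|^2\le Cn^{-1/2}$. In both cases $|\phi_{0,n}|\le1$ and $\overline{\phi_{0,n}}=\overline{\phi_0}$, and the upper limit of the initial energies is at most $\EE_{\rm tot}(\uu_0,\phi_0,\rho_0)$.

Let $(\uu_n,\phi_n,\rho_n,\mu_n,\psi_n)$ be the corresponding solution on $[0,n]$. By convexity it satisfies \eqref{VI2}. It also satisfies \eqref{VI1} for $v\in H^2_N$, with $\alpha_n,\hS_n$ in place of $\alpha,\hS_\phi$.

\subsection{Existence of weak solutions}

\textbf{Uniform estimates.} Fix $T>0$. If $\alpha=0$, then $a(\rho_n)\ge1-\theta>0$. If $\alpha>0$, then $\frac\theta2\|\nabla\phi_n\|^2\le\frac\alpha4\|\Delta\phi_n\|^2+C\|\phi_n\|^2$, and the last term is absorbed by the quartic growth of $S_n$. In either case the energy inequality gives
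\[
\sup_{[0,T]}\Big(\|\uu_n\|+\|\phi_n\|_X+\|\rho_n\|_{H^1}+\int_\Omega\hS_n(\phi_n)\dx\Big)+\int_0^T\big(\|\nabla\uu_n\|^2+\|\nabla\mu_n\|^2+\|\nabla\psi_n\|^2\big)\,\mathrm{d}t\le C.
\]
Since $\hS_n(\pm1)\le\hS_\phi(\pm1)$, the proof of \eqref{means} bounds $\mu_n$ and $\psi_n$ in $L^2(0,T;H^1)$. Equations \eqref{wNS}--\eqref{wCH} then bound the time derivatives in the spaces of Definition \ref{def}.

We extract a subsequence, diagonal in $T$, that converges weakly or weakly-$*$ in all these spaces. By the Aubin--Lions lemma,
\[
\phi_n\to\phi,\ \ \rho_n\to\rho\quad\text{in }C([0,T];L^4),\qquad\uu_n\to\uu\quad\text{in }L^2(0,T;\Hs)\cap C([0,T];\Vs^*).
\]
This suffices to pass to the limit in \eqref{wNS}--\eqref{wCH}. Since $\hS_n\ge\hS_k$ for $n\ge k$, Fatou's lemma and monotone convergence show that, for every $t$,
\begin{equation}\label{lsc}
|\phi(t)|\le1,\qquad\int_\Omega\hS_\phi(\phi(t))\dx\le\liminf_{n\to\infty}\int_\Omega\hS_n(\phi_n(t))\dx.
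\end{equation}

\textbf{Strong convergence of the gradients.} We claim that $\nabla\phi_n\to\nabla\phi$ in $L^2(\Omega\times(0,T))$. For $\alpha>0$ this follows from the $H^2$-bound. For $\alpha=0$, take $v=e^{\tau\Delta}\phi(t)$ in the approximate version of \eqref{VI1}. Using $(\Delta\phi_n,\Delta(v-\phi_n))\le\frac14\|\Delta v\|^2$, we get
\begin{align*}
(1-\theta)\|\nabla(\phi_n-v)\|^2&\le\frac{\alpha_n}{4}\|\Delta v\|^2+(a(\rho_n)\nabla v,\nabla(v-\phi_n))\\
&\quad+\int_\Omega\big(\hS_\phi(v)-\hS_n(\phi_n)\big)\dx-(\mu_n-R_\phi'(\phi_n),v-\phi_n).
\end{align*}
We integrate over $(0,T)$ and let $n\to\infty$. By \eqref{lsc}, the upper limit of the right-hand side is at most
\[
\int_0^T\Big[(a(\rho)\nabla v,\nabla(v-\phi))+\int_\Omega\big(\hS_\phi(v)-\hS_\phi(\phi)\big)\dx-(\mu-R_\phi'(\phi),v-\phi)\Big]\mathrm{d}t.
\]
This tends to zero as $\tau\to0$, because $v\to\phi$ in $L^2(0,T;H^1)$ and $\hS_\phi\in C([-1,1])$. The claim follows.

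\textbf{Passage to the limit.} Fix $v\in\KK_\phi\cap H^2_N$ and $w\in\KK_\rho$. Multiply the approximate variational inequalities by a nonnegative continuous function of time and integrate. The coupling terms converge, since $|\nabla\phi_n|^2\to|\nabla\phi|^2$ in $L^1$ and $\rho_n\to\rho$ boundedly in measure. The terms $-\|\nabla\rho_n\|^2$ and, for $\alpha>0$, $-\|\Delta\phi_n\|^2$ are weakly upper semicontinuous. For $\alpha=0$, the fourth-order term is at most $\alpha_n\|\Delta v\|^2/4\to0$. Together with \eqref{lsc}, this proves \eqref{VI1}--\eqref{VI2} for a.a.\ $t$.

The set $\KK_\phi\cap H^2_N$ is dense in $\KK_\phi$, as one sees by applying $e^{\tau\Delta}$. By separability, the exceptional set of times can be chosen independent of $v$ and $w$. Finally, $(\uu_n(t),\phi_n(t),\rho_n(t))$ converges weakly in $\Hs\times X\times H^1$ for every $t$, so \eqref{EI} follows by lower semicontinuity. Assertion (a) is proved.

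\subsection{Energy equality and uniqueness when $d=2$}

We abbreviate $z=(\phi,\rho)$ and $m=(\mu,\psi)$. Products of such pairs are summed over the two components; for instance, $z\nabla m=\phi\nabla\mu+\rho\nabla\psi$. To a weak solution we associate
\[
\Lambda=1+\|\nabla\uu\|^2+\|\nabla m\|^2\in L^1(0,T).
\]
By \eqref{lady}, \eqref{stat} and \eqref{wCH},
\begin{equation}\label{Lam}
\|\nabla z\|_4^8+\|\uu\|_4^4+\|\partial_tz\|_*^2\le C\Lambda\quad\text{a.e. in }(0,T).
\end{equation}
The energy is not convex. However, the first bound in \eqref{Lam} makes its defect of convexity integrable in time.

\begin{lemma}\label{semi}
For a.a.\ $t$ and every $\tilde z\in\KK_\phi\times\KK_\rho$ with the same means as $z=z(t)$,
\[
\EE(\tilde z)-\EE(z)-(m,\tilde z-z)\ge c\|\nabla(\tilde z-z)\|^2-C\Lambda\|\tilde z-z\|_*^2.
\]
\end{lemma}
\begin{proof}
Write $\tilde z-z=y=(y_1,y_2)$. We have the identity
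\[
\frac{a(\tilde\rho)}2|\nabla\tilde\phi|^2-\frac{a(\rho)}2|\nabla\phi|^2=a(\rho)\nabla\phi\cdot\nabla y_1-\frac\theta2y_2|\nabla\phi|^2+\frac{a(\tilde\rho)}2|\nabla y_1|^2-\theta y_2\nabla\phi\cdot\nabla y_1.
\]
By \eqref{VI1}--\eqref{VI2} with $(v,w)=\tilde z$, the left-hand side in the statement is therefore at least
\[
\frac\alpha2\|\Delta y_1\|^2+\frac{1-\theta}2\|\nabla y_1\|^2+\frac\beta2\|\nabla y_2\|^2-C\|y\|^2-\theta\|\nabla\phi\|_4\|y_2\|_4\|\nabla y_1\|.
\]
By \textbf{(H3)} and \eqref{interp}, the first four terms are bounded below by $2c\|\nabla y\|^2-C\|y\|_*^2$. By \eqref{interp} and \eqref{lady}, the modulus of the last one is at most
\[
C\|\nabla\phi\|_4\|y\|_*^{1/4}\|\nabla y\|^{7/4}\le c\|\nabla y\|^2+C\|\nabla\phi\|_4^8\|y\|_*^2.
\]
We conclude by \eqref{Lam}.
\end{proof}

\textbf{Energy equality.} Let $e(t)=\EE(z(t))$. This function is bounded and lower semicontinuous on $[0,T]$. Since $\partial_tz\in L^2(0,T;(H^1)^*)$, we have $\|z(t)-z(s)\|_*^2\le|t-s|\,\omega(|t-s|)$ for a nondecreasing $\omega$ with $\omega(0^+)=0$. Lemma \ref{semi} gives, for a.a.\ $s$ and all $t$,
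\begin{equation}\label{chain}
e(t)-e(s)\ge(m(s),z(t)-z(s))-C\Lambda(s)|t-s|\,\omega(|t-s|).
\end{equation}
Take $t=s\pm h$, divide by $h$, integrate against a nonnegative test function of $s$, and let $h\to0$. The two signs together show that $e'=\langle\partial_tz,m\rangle$ in the sense of distributions.

Thus $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$, and $e\le\tilde e$ everywhere by lower semicontinuity. Now fix $t$ and average \eqref{chain} in $s$ over an interval of length $h$ adjacent to $t$. The averaged right-hand side is $O(\omega(h)^{1/2})$, so $e(t)\ge\tilde e(t)$. Hence $e=\tilde e$ on $[0,T]$. Testing \eqref{wCH} with $m$ and \eqref{wNS} with $\uu$, we obtain equality in \eqref{EI} for every weak solution.

\medskip
\textbf{Uniqueness.} Let $(\uu_i,z_i,m_i)$, $i=1,2$, be weak solutions whose concentrations have the same means. Until the end of this section, $\uu,z,m$ denote their differences, $\Lambda=\Lambda_1+\Lambda_2$, and $\nu_i=\nu(z_i)$.

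\textbf{Step 1.} Let $G=z\uu_1+z_2\uu$, which is a pair of vector fields. Then
\begin{equation}\label{diff}
\langle\partial_tz,\zeta\rangle=(G-\nabla m,\nabla\zeta),\qquad\|G\|\le C\Lambda^{1/2}\|\nabla z\|+C\|\uu\|.
\end{equation}
Applying Lemma \ref{semi} to each of the two solutions and adding, we get $(m,z)\ge2c\|\nabla z\|^2-C\Lambda\|z\|_*^2$. The choice $\zeta=\NN z$ in \eqref{diff} therefore yields
\begin{equation}\label{CHd}
\ddt\|z\|_*^2+c\|\nabla z\|^2\le C\Lambda\|z\|_*^2+C\|\uu\|\|z\|_*.
\end{equation}

\textbf{Step 2.} The difference of the capillary forces is $-z_1\nabla m-z\nabla m_2$, and \eqref{CHd} gives no control of $\nabla m$. We eliminate this term. Let $\Pi=\mathrm{Id}-\mathbf{P}$ be the projection onto gradients. By \eqref{diff}, $\nabla m=\Pi G-\nabla\NN\partial_tz$. Define
\[
\mathbf{J}=\mathbf{P}(z_1\nabla\NN z),\qquad\vv=\uu-\mathbf{J}.
\]
Since $z_1$ is bounded, $\|\mathbf{J}\|\le C\|z\|_*$. For smooth $\ww\in\Vs$, the product rule in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ gives
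\[
\langle\partial_t\mathbf{J},\ww\rangle=(z_1\nabla\NN\partial_tz,\ww)+\langle\partial_tz_1,\ww\cdot\nabla\NN z\rangle.
\]
Moreover,
\begin{equation}\label{mult}
\|\ww\cdot\nabla\NN z\|_{H^1}\le C\|\nabla\ww\|\|\nabla\NN z\|_{H^2}\le C\|\nabla\ww\|\|\nabla z\|.
\end{equation}
Hence $\mathbf{J}\in H^1(0,T;\Vs^*)$, and the formula holds for all $\ww\in\Vs$. Subtracting it from the difference of the equations \eqref{wNS}, we find
\begin{equation}\label{veq}
\langle\partial_t\vv,\ww\rangle+(\nu_1D\uu,D\ww)=\mathcal{I}_1+\mathcal{I}_2+\mathcal{I}_3+\mathcal{I}_4,
\end{equation}
where
\begin{align*}
\mathcal{I}_1&=(\uu_1\otimes\uu+\uu\otimes\uu_2,\nabla\ww),&\mathcal{I}_2&=-(z_1\Pi G+z\nabla m_2,\ww),\\
\mathcal{I}_3&=-\langle\partial_tz_1,\ww\cdot\nabla\NN z\rangle,&\mathcal{I}_4&=-((\nu_1-\nu_2)D\uu_2,D\ww).
\end{align*}

\textbf{Step 3.} Take $\ww=\bA^{-1}\vv$ in \eqref{veq}, and set
\[
\mathcal{Y}=\|\vv\|_{\Vs^*}^2+\|z\|_*^2,\qquad\mathcal{D}=\|\uu\|^2+\|\nabla z\|^2.
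\]
Then $\|\nabla\ww\|\le\mathcal{Y}^{1/2}$ and $\|\ww\|_{H^2}\le C\|\vv\|\le C\mathcal{D}^{1/2}$. Also, $\|\vv\|$ and $\mathcal{Y}$ are bounded in time. By Lemma \ref{visc} and \eqref{Lam},
\[
(\nu_1D\uu,D\ww)\ge\frac{\nu_*}2\|\uu\|^2-C\mathcal{D}^{1/2}\mathcal{Y}^{1/2}-C\Lambda^{1/8}\mathcal{D}^{7/8}\mathcal{Y}^{1/8}.
\]
From \eqref{Lam}, \eqref{diff} and \eqref{mult} we obtain
\begin{align*}
|\mathcal{I}_1|&\le(\|\uu_1\|_4+\|\uu_2\|_4)\|\uu\|\|\nabla\ww\|_4\le C\Lambda^{1/4}\mathcal{D}^{3/4}\mathcal{Y}^{1/4},\\
|\mathcal{I}_2|&\le C\|G\|\|\ww\|+\|z\|_4\|\nabla m_2\|\|\ww\|_4\le C\Lambda^{1/2}\mathcal{D}^{1/2}\mathcal{Y}^{1/2},\\
|\mathcal{I}_3|&\le C\|\partial_tz_1\|_*\|\nabla\ww\|\|\nabla z\|\le C\Lambda^{1/2}\mathcal{D}^{1/2}\mathcal{Y}^{1/2}.
\end{align*}
For every $r\ge4$, \eqref{lady} and the bound $\|\nabla\ww\|_4\le C$ give
\[
|\mathcal{I}_4|\le C\|\nabla\uu_2\|\|z\|_r\|\nabla\ww\|^{1-4/r}\|\nabla\ww\|_4^{4/r}\le C\sqrt r\,\Lambda^{1/2}\mathcal{D}^{1/2}\mathcal{Y}^{1/2-2/r},
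\]
with $C$ independent of $r$.

\textbf{Step 4.} We add \eqref{CHd} to \eqref{veq} and use Young's inequality. For a.a.\ $t$ and all $r\ge4$, this gives
\[
\mathcal{Y}'+c\mathcal{D}\le C\Lambda\big(\mathcal{Y}+r\mathcal{Y}^{1-4/r}\big).
\]
Let $K_1=e^4(1+\sup\mathcal{Y})$. Wherever $\mathcal{Y}>0$, we choose $r=\ln(K_1/\mathcal{Y})$ and obtain
\[
\mathcal{Y}'\le C\Lambda\,\mathcal{Y}\ln(K_1/\mathcal{Y}).
\]
If the initial data coincide, then $\mathcal{Y}(0)=0$. Since $\Lambda\in L^1(0,T)$, Osgood's lemma gives $\mathcal{Y}\equiv0$. Hence $z=0$, $\mathbf{J}=\mathbf{0}$ and $\uu=\mathbf{0}$.

By \eqref{diff}, $m$ is then constant in space. The equation for $\psi$ gives $\psi_1=\psi_2$, and for $\alpha=0$ the equation for $\mu$ gives $\mu_1=\mu_2$. For $\alpha>0$, \eqref{meas} shows that $(\mu_1-\mu_2)\dx=\mathrm{d}\xi_1-\mathrm{d}\xi_2$. This measure is concentrated on a Lebesgue null set, so again $\mu_1=\mu_2$. The proof of Theorem \ref{T1} is complete. \hfill$\square$

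\section{Further Results in Two Dimensions}\label{sec4}

In this section $d=2$. The symbols $z$, $m$ and $\Lambda$ refer again to a single global solution.

\subsection{Instantaneous regularization and strict separation}

\textbf{Proof of Theorem \ref{T2}.} By \eqref{EI}, the constants in Proposition \ref{static}, \eqref{Lam} and \eqref{CHd} are uniform in time. Moreover, $\int_0^\infty(\Lambda-1)\,\mathrm{d}t\le C$.

\textbf{Step 1: the velocity.} We regard $b=\nu(z)$ and $\mathbf{f}=-z\nabla m$ as given. They satisfy $\|\nabla b\|_4^8\le C\Lambda$ and $\mathbf{f}\in L^2(0,\infty;L^2)$. Choose $t_0\in(0,\delta/2)$ with $\|\nabla\uu(t_0)\|^2\le C/\delta$. Consider the Navier--Stokes system with viscosity $b$, force $\mathbf{f}$ and datum $\uu(t_0)$. Let $\mathbf{U}_n$ be its Galerkin approximations by Stokes eigenfunctions.

The energy estimate bounds $\mathbf{U}_n$ in $L^\infty(t_0,\infty;\Hs)\cap L^2(t_0,\infty;\Vs)$. We test with $\bA\mathbf{U}_n$ and apply Lemma \ref{visc} with $\uu=\vv=\bA\mathbf{U}_n$. Then $y=\|\nabla\mathbf{U}_n\|^2$ satisfies
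\[
y'+c\|\bA\mathbf{U}_n\|^2\le C(y+\Lambda-1)y+Cy+C\|\mathbf{f}\|^2.
\]
The functions $y$, $\Lambda-1$ and $\|\mathbf{f}\|^2$ are bounded in $L^1(t_0,\infty)$. Gronwall's lemma thus bounds $\mathbf{U}_n$ in $L^\infty(t_0,\infty;\Vs)\cap L^2(t_0,\infty;\Ws)$. The limit equals $\uu$, by the usual two-dimensional uniqueness argument for given $b$ and $\mathbf{f}$. Estimating $\partial_t\uu$ from the equation, we obtain
\begin{equation}\label{ureg}
\|\nabla\uu(t)\|^2+\int_t^{t+1}\big(\|\uu\|_{H^2}^2+\|\partial_t\uu\|^2\big)\,\mathrm{d}\tau\le C,\qquad t\ge\delta/2.
\end{equation}

\textbf{Step 2: the concentrations.} For $h\in(0,1)$ let $\partial_t^hz=(z(\cdot+h)-z)/h$. We apply \eqref{CHd} to the solution and its time translate:
\[
\ddt\|\partial_t^hz\|_*^2+c\|\nabla\partial_t^hz\|^2\le C\big(\Lambda+\Lambda(\cdot+h)\big)\|\partial_t^hz\|_*^2+\|\partial_t^h\uu\|^2.
\]
By \eqref{Lam} and \eqref{ureg}, the integrals of $\Lambda$, $\|\partial_t^hz\|_*^2$ and $\|\partial_t^h\uu\|^2$ over $(t,t+1)$ are bounded uniformly in $h$ and $t\ge\delta/2$. We use the uniform Gronwall lemma \cite[Chapter III, Lemma 1.1]{Tem} and let $h\to0$. This gives
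\[
\|\partial_tz(t)\|_*^2+\int_t^{t+1}\|\nabla\partial_tz\|^2\,\mathrm{d}\tau\le C\quad\text{for a.a. }t\ge\delta.
\]
By \eqref{wCH}, $\|\nabla m\|\le\|\partial_tz\|_*+C\|\uu\|\le C$. Proposition \ref{static} now yields the stated bounds for $m$ in $H^1$ and for $z$. The bound for $m$ in $L^2(t,t+1;H^3)$ follows from $\Delta m=\partial_tz+\uu\cdot\nabla z$.

\textbf{Step 3: separation.} For $t\ge\delta$, the functions $\phi(t)$ and $\rho(t)$ are Lipschitz continuous with a uniform constant $L$. By Lemma \ref{L1} and \eqref{lady}, for a.a.\ $t\ge\delta$,
\[
\|\hS_\rho'(\rho)\|_q\le\big\|\psi-R_\rho'(\rho)+\tfrac\theta2|\nabla\phi|^2\big\|_q\le C\sqrt q,\qquad2\le q<\infty.
\]
Suppose that $\rho(x_0,t)\ge1-r$, with $r>0$ small. Then $\rho\ge1-(1+L)r$ on $\Omega\cap B_r(x_0)$, a set of measure at least $cr^2$. Choosing $q=|\ln r|$, we find
\[
\hS_\rho'\big(1-(1+L)r\big)\le C\sqrt q\,r^{-2/q}\le C|\ln r|^{1/2}.
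\]
By \textbf{(H4)}, this fails for some $r=\eta$ independent of $x_0$ and $t$. The endpoint $0$ is handled in the same way. So is $\phi$ when $\alpha=0$, since Lemma \ref{L1} then applies to it. The bounds extend to all $t\ge\delta$ by continuity. \hfill$\square$

\subsection{Appearance of the contact measure}

\textbf{Proof of Theorem \ref{T3}.} We take a profile that touches $1$ along a circle and raise it slightly above $1$. We then bring it back below $1$ by subtracting a rapidly decaying eigenmode. Throughout, $n$ is large, the constants $C$ are independent of $n$, and radial functions are identified with their profiles.

\textbf{Step 1: the initial datum.} Let $j_n=n\pi+O(1)$ be the positive zeros of $J_0'$, where $J_0$ is the Bessel function. Set
\[
k=j_{2n},\qquad r_n=j_n/j_{2n}\to\tfrac12,\qquad E(r)=J_0(kr)/J_0(j_n).
\]
Then $A_NE=k^2E$, $E(r_n)=1$ and $E'(r_n)=0$. The function $Q=(E')^2+k^2E^2$ satisfies $Q'=-2(E')^2/r$ and $Q(r_n)=k^2$. Hence $Q\le Ck^2$ on $[\frac14,1]$. Moreover, $\|E\|^2=\pi E(1)^2\le C$. Together with the equation for $E$, this gives
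\begin{equation}\label{E}
\|E\|_{H^2(\Omega)}+\|E\|_{C^2([1/4,1])}\le Ck^2.
\end{equation}

Fix $\Phi\in C_c^\infty(-\frac14,\frac14)$ with $\Phi(s)=1-s^2$ for $|s|\le\frac18$ and $0\le\Phi\le\frac{63}{64}$ elsewhere. Define
\[
\Phi_n(x)=\Phi(|x|-r_n),\qquad\sigma=k^{-13/6},\qquad\tau=\frac{2}{\alpha k^6},\qquad\phi_0=\Phi_n+\frac\sigma2-\sigma E.
\]
Let $I_n=[r_n-\frac18,r_n+\frac18]$. For radial $v$ put $[v]=\|v\|_{C(\overline\Omega)}+\|v\|_{C^2(I_n)}$. If
\begin{equation}\label{close}
[v-\Phi_n]\le\tfrac1{200},
\end{equation}
then $|v|\le0.99$ for $r\notin I_n$, while $v>0$ and $v''\le-1$ on $I_n$.

By \eqref{E}, $[\phi_0-\Phi_n]\le C\sigma k^2\to0$, so $\phi_0$ satisfies \eqref{close}. As $\phi_0'(r_n)=0$, we get $\max|\phi_0|=\phi_0(r_n)=1-\sigma/2$. The function $\phi_0$ is smooth and satisfies the boundary conditions. Its $H^2$-norm is bounded uniformly in $n$.

\textbf{Step 2: a representation formula.} Consider the weak solution with data $(\mathbf{0},\phi_0,\frac12)$. By uniqueness it is invariant under all rotations and reflections. Thus $\phi$ is radial and $\uu=u(r,t)x/|x|$. Since $\uu\in\Vs$ for a.a.\ $t$, we have $\uu=\mathbf{0}$. By \eqref{EI}, $\|\phi\|_{H^2}+\|\rho\|_{H^1}\le C$, and therefore
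\begin{equation}\label{div}
\|\nabla\cdot(a(\rho)\nabla\phi)\|_{3/2}\le C\|\Delta\phi\|+\theta\|\nabla\rho\|\|\nabla\phi\|_6\le C.
\end{equation}
We take $n$ so large that $\tau\le\min\{1,T\}$. Assume, for contradiction, that $\xi(t)=0$ for a.a.\ $t\in(0,\tau)$. Set $h=-\nabla\cdot(a(\rho)\nabla\phi)+S_\phi'(\phi)$. Testing \eqref{wCH} and \eqref{meas} with the eigenfunctions of $A_N$, we obtain $\phi=U+W$ on $[0,\tau]$, where
\[
U(t)=e^{-\alpha tA_N^3}\Phi_n+\frac\sigma2-\sigma e^{-\alpha k^6t}E,\qquad W(t)=-\int_0^tA_Ne^{-\alpha(t-s)A_N^3}h(s)\,\mathrm{d}s.
\]
The functions $\Phi_n$ have compact support in $\Omega$ and are bounded in every $C^j(\overline\Omega)$. Hence
\begin{equation}\label{U}
[e^{-\alpha tA_N^3}\Phi_n-\Phi_n]\le Ct,\qquad[U(t)-\Phi_n]\le C(\tau+\sigma k^2),\qquad0\le t\le\tau.
\end{equation}

Let $\mathcal{A}=\mathrm{Id}+A_N$. Since $D(\mathcal{A}^{1/6})\hookrightarrow H^{1/3}\hookrightarrow L^3$, duality gives $\|\mathcal{A}^{-1/6}f\|\le C\|f\|_{3/2}$. The spectral theorem then yields
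\[
\|\mathcal{A}^\lambda A_Ne^{-\alpha tA_N^3}f\|\le C_\lambda t^{-(\lambda+7/6)/3}\|f\|_{3/2},\qquad0<t\le1,\quad\lambda\ge0.
\]
We apply this with $\lambda=7/4$ and $\lambda=2/3$, recalling that $H^{7/2}\hookrightarrow C^2(\overline\Omega)$ and $H^{4/3}\hookrightarrow C(\overline\Omega)$. If $\|h\|_{3/2}\le M$ a.e.\ on $(0,t)$, it follows that
\begin{equation}\label{W}
[W(t)]\le CMt^{1/36},\qquad\|W(t)\|_{C(\overline\Omega)}\le CMt^{7/18}.
\end{equation}

\textbf{Step 3: the logarithm stays integrable.} Suppose that $\phi(t)$ satisfies \eqref{close}, and let $r_*$ be its maximum point on $I_n$. Since $\phi\le1$ and $\partial_r^2\phi\le-1$ on $I_n$, we have $1-\phi\ge\frac12(r-r_*)^2$ there. In view of \eqref{FH} and \eqref{div}, this implies
\begin{equation}\label{M0}
\|h(t)\|_{3/2}\le M_0,
\end{equation}
with $M_0$ independent of $n$ and $t$.

We claim that $\phi(t)$ satisfies \eqref{close} for all $t\in[0,\tau]$. First, $\phi\in C([0,\tau];C(\overline\Omega))$, so $\phi$ stays separated from $\pm1$ for a short time. During that time $h$ is bounded in $L^{3/2}$, and \eqref{W} gives $[W(t)]\to0$ as $t\to0$. By \eqref{U}, condition \eqref{close} holds on some initial interval. Let $[0,t_1]\subset[0,\tau]$ be the maximal such interval.

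By Theorem \ref{T2}, $\phi$ is bounded in $H^3(\Omega)$ away from $t=0$. Its profile is therefore bounded in $H^3(I_n)$, which embeds compactly in $C^2(I_n)$. Hence $t\mapsto[\phi(t)-\Phi_n]$ is continuous for $t>0$. By \eqref{U}--\eqref{M0}, for large $n$,
\[
[\phi(t_1)-\Phi_n]\le C(\tau+\sigma k^2)+CM_0\tau^{1/36}\le\tfrac1{400}.
\]
Maximality forces $t_1=\tau$, and the claim is proved.

\textbf{Step 4: the overshoot.} We can now use \eqref{W} with $t=\tau$ and $M=M_0$. Since $\tau^{7/18}=Ck^{-7/3}$ and $\Phi_n(r_n)=E(r_n)=1$, we find
\[
\phi(r_n,\tau)\ge1+\Big(\frac12-e^{-2}\Big)k^{-13/6}-Ck^{-6}-Ck^{-7/3}.
\]
Because $13/6<7/3$, the right-hand side exceeds $1$ for large $n$. This contradicts $|\phi|\le1$. Hence $\xi(t)\ne0$ on a subset of $(0,\tau)$ of positive measure.

A weak solution in the usual sense satisfies \eqref{meas} with $\xi=0$. By Theorem \ref{T1}(c), it would coincide with the solution just considered. Therefore no such solution exists. \hfill$\square$

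\end{document}
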